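\documentclass[3p,times]{elsarticle}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{frontmatter}

\title{Heavy tetraquark spectroscopy: an exact bound from baryon and meson masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in nonrelativistic constituent quark models, a tetraquark plus a meson cannot be heavier than two baryons, $(QQ'\bar q\bar q')+(X\bar Y)\le (QQ'Y)+(Xqq')$, whenever $m_X\ge m_Q+m_{Q'}$ and $m_Y\ge m_q+m_{q'}$. The masses of the three ordinary hadrons are taken without the spin forces acting on $X$ and $Y$. The inequality holds at finite quark masses, with color mixing, for arbitrary central forces inside the diquarks, and for a class of potentials that includes the Cornell, logarithmic and screened forms. It is a rigorous counterpart of the Eichten--Quigg relation. For flavor-independent models in this class, four measured masses and the lattice mass of the $\Omega_{bbc}$ then place the $(I)J^P=(0)1^+$ $bb\bar u\bar d$ state at least $40\pm13$ MeV below threshold, up to second-order spin shifts of two input baryons.
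\end{abstract}

\begin{keyword}
Heavy hadrons \sep Tetraquarks \sep Mass inequalities
\end{keyword}

\end{frontmatter}

\section{Introduction}

More than forty years have passed since Ader, Richard and Taxil argued that two sufficiently heavy quarks bind two light antiquarks~\cite{Ade82}. Vijande, Valcarce, Caram\'es and Garcilazo~\cite{Vij13} reviewed numerical solutions of this four-body problem. They found an $(I)J^P=(0)1^+$ bound state in both the charm and bottom sectors, and aimed at conclusions that do not depend on the interaction chosen. The double-charm state has since been observed~\cite{LHC22}, and lattice QCD finds its bottom partner bound~\cite{Fra17,Hof26}. Within the quark model, however, stability at the physical quark masses is still checked numerically, one Hamiltonian at a time.

A natural way to remove the model dependence is to relate the tetraquark to ordinary hadrons. Lipkin's variational argument~\cite{Lip86} does so, but leaves a heavy-quark kinetic energy to be estimated. Karliner and Rosner~\cite{Kar17} use a phenomenological mass formula. For $m_Q\to\infty$ the heavy pair acts as a pointlike antiquark~\cite{Man93}, which leads to the relation of Eichten and Quigg~\cite{Eic17},
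\begin{equation}
(QQ\bar q\bar q)+(Q\bar q)\simeq (QQq)+(Qqq)\,.
\label{eq:EQ}
\end{equation}
Its corrections have been studied in heavy-quark expansions~\cite{An19,Bra21}. Richard, Valcarce and Vijande~\cite{Ric18} tested it numerically, and stressed that the size of the diquarks cannot be neglected. Exact results at finite masses are of a different kind. The Hall--Post inequalities bound tetraquark masses from below~\cite{Ric18,Ric20}, so they cannot establish binding. The analytic upper bound of Ref.~\cite{Ay09} concerns one string potential and proves binding for $m_Q/m_q>6402$.

In this work we derive an inequality with the structure of Eq.~(\ref{eq:EQ}) that involves no expansion in the quark masses or in the diquark sizes. To our knowledge, it is the first proven upper bound on a tetraquark mass at finite quark masses that contains only meson and baryon masses. We first state and prove it. We then apply it to the $bb\bar u\bar d$ system. Finally, we draw its consequences for heavy baryons.

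The method is borrowed from statistical mechanics. It rests on Ginibre's duplication of variables~\cite{Gin70}, used with phase shifts by Messager, Miracle-Sol\'e and Pfister~\cite{Mes78} and with Gaussian measures by Fr\"ohlich and Park~\cite{Fro78}. Our Eq.~(\ref{eq:par}) is a path-integral version of an inequality of Regev and Stephens-Davidowitz for Gaussian sums on lattices~\cite{Reg17}, and it is proved by the same rotation and Cauchy--Schwarz argument. Positivity conditions on the potential were brought into hadron spectroscopy by Lieb~\cite{Lie85}; see also the review~\cite{Nus02}.

\section{Four-quark states beyond the pointlike diquark}

We consider the color-additive Hamiltonian
\begin{equation}
H=\sum_i\Big(m_i+\frac{p_i^2}{2m_i}\Big)-T_{\rm cm}
-\frac{3}{16}\sum_{i<j}\lambda_i\cdot\lambda_j\,v(r_{ij})+V_{\rm spin}+V_{\rm light}\,.
\label{eq:H}
\end{equation}
Here $V_{\rm spin}$ contains regularized two-body spin-spin, spin-orbit and tensor forces, with any flavor dependence. The term $V_{\rm light}$ is any further local interaction within the light pair, such as Goldstone-boson exchange. For the quark-antiquark potential we assume
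\begin{equation}
v(r)=v(r_0)+\kappa\,(r^2-r_0^2)+\int_0^\infty\big(e^{-\lambda r_0^2}-e^{-\lambda r^2}\big)\,\rho(d\lambda)\,,
\qquad v(r)\ge -C\,(1+1/r)\,,
\label{eq:class}
\end{equation}
where $r_0>0$, $\kappa\ge0$, and $\rho$ is a positive measure for which the integral converges at every $r>0$. By Bernstein's theorem, this representation means that $dv/d(r^2)$ is a completely monotone function of $r^2$. The class contains the power laws ${\rm sgn}(\beta)\,r^\beta$ with $-1\le\beta\le2$, the potentials $\ln r$, $-e^{-\mu r}/r$ and $1-e^{-\mu r}$, and all their positive combinations.

Let quarks 1 and 2 form a color-antitriplet cluster $D=QQ'$, with $m_D=m_1+m_2$. Let antiquarks 3 and 4 form a color-triplet cluster $L=\bar q\bar q'$, with $m_L=m_3+m_4$. The cluster $L$ has spin zero, and is an isoscalar if it is $\bar u\bar d$. The cluster $D$ has a definite spin $S_D$, equal to one if $Q=Q'$. We use the vectors $x=r_1-r_2$, $y=r_3-r_4$ and the separation $z$ of the two centers of mass. Then $r_i-r_j=z+\xi_i+\zeta_j$ for $i=1,2$ and $j=3,4$, where
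\begin{equation}
\xi_1=\frac{m_2}{m_D}\,x\,,\qquad \xi_2=-\frac{m_1}{m_D}\,x\,,\qquad
\zeta_3=-\frac{m_4}{m_L}\,y\,,\qquad \zeta_4=\frac{m_3}{m_L}\,y\,.
\end{equation}
The internal Hamiltonians are $h_D=p_x^2/2\mu_{12}+u_D(|x|)$ and $h_L=p_y^2/2\mu_{34}+u_L(|y|)$, with $\mu_{ij}$ the reduced masses. The potentials $u_D$ and $u_L$ collect all central forces inside each cluster, including the spin-spin and Goldstone-exchange terms. We only require them to be locally integrable and bounded from below as in Eq.~(\ref{eq:class}). They need not be related to $v$.

For an inverse reduced mass $\gamma>0$ we define
\begin{align}
H_T(\gamma)&=\tfrac12\gamma p_z^2+h_D+h_L+\tfrac14\sum_{i,j}v(|z+\xi_i+\zeta_j|)\,, &
H_0(\gamma)&=\tfrac12\gamma p_z^2+v(|z|)\,,\nonumber\\
H_D(\gamma)&=\tfrac12\gamma p_z^2+h_D+\tfrac12\sum_{i}v(|z+\xi_i|)\,, &
H_L(\gamma)&=\tfrac12\gamma p_z^2+h_L+\tfrac12\sum_{j}v(|z+\zeta_j|)\,.
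\label{eq:four}
\end{align}
The bottoms of their spectra are denoted by $E_T$, $E_0$, $E_D$ and $E_L$. The weights $1/4$, $1$ and $1/2$ are the color factors of Eq.~(\ref{eq:H}) for a $\bar 33$ tetraquark, a meson and a baryon. Thus, for two further quarks $X$ and $Y$ and the appropriate values of $\gamma$, these operators describe the $\bar33$ tetraquark, the meson $X\bar Y$, the baryon $QQ'Y$ and, after charge conjugation, the baryon $Xqq'$. They omit the noncentral forces and the spin-spin forces between clusters, but the orbital dynamics is exact. We write ${\cal M}$ for each of these energies plus the quark rest masses. We write $M(QQ'\bar q\bar q')$ for the lowest mass of the full Hamiltonian (\ref{eq:H}) with $J^P=S_D^+$ and the isospin of $L$.

The main result is the following. {\it For every potential of the class (\ref{eq:class}) and all $\gamma>0$, $\gamma_1\ge0$, $\gamma_2\ge0$,}
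\begin{equation}
E_T(\gamma+\gamma_1+\gamma_2)+E_0(\gamma)\le E_D(\gamma+\gamma_1)+E_L(\gamma+\gamma_2)\,.
\label{eq:energy}
\end{equation}
{\it Consequently, whenever $m_X\ge m_Q+m_{Q'}$ and $m_Y\ge m_q+m_{q'}$,}
\begin{equation}
M(QQ'\bar q\bar q')\le{\cal M}(QQ'Y)+{\cal M}(Xqq')-{\cal M}(X\bar Y)\,.
\label{eq:main}
\end{equation}

The proof has four steps. The first expresses the energies through Euclidean amplitudes. Let $\chi(z)=\pi^{-3/2}e^{-z^2}$, in an arbitrary unit of length. For each operator $H_a$ of Eq.~(\ref{eq:four}), let $\Phi_a$ be the product of one factor $\chi$ for each of its vector coordinates. Then
\begin{equation}
E_a=-\lim_{t\to\infty}\frac1t\ln{\cal Z}_a(t)\,,\qquad
{\cal Z}_a(t)=\langle\Phi_a|e^{-tH_a}|\Phi_a\rangle\,.
\label{eq:rate}
\end{equation}
Indeed, the limit is the bottom of the spectral measure of $\Phi_a$. Since $e^{-tH_a}$ has a nonnegative kernel, any $\psi$ with $|\psi|\le K\Phi_a$ satisfies $\langle\psi|e^{-tH_a}|\psi\rangle\le K^2{\cal Z}_a(t)$. Its spectral measure therefore starts no lower than that of $\Phi_a$. Such functions are dense, which proves Eq.~(\ref{eq:rate}). It now suffices to show that, for every $t>0$ and with the arguments of Eq.~(\ref{eq:energy}),
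\begin{equation}
{\cal Z}_D(t)\,{\cal Z}_L(t)\le{\cal Z}_T(t)\,{\cal Z}_0(t)\,.
\label{eq:ZZ}
\end{equation}

The second step is an inequality for one particle in the field of moving centers. Assume for the moment that
\begin{equation}
v(|r|)=-\int\cos(k\cdot r)\,\nu(dk)\,,
\label{eq:fourier}
\end{equation}
with $\nu$ a finite positive measure. An additive constant in $v$ would cancel in Eq.~(\ref{eq:ZZ}). Let $z(\tau)$, $0\le\tau\le t$, be a Brownian motion with variance $\gamma$ per unit time and component, whose initial point has density $\chi$. It is a centered Gaussian process. We call a {\it shift} a collection $\alpha$ made of one vector $\alpha_0$ and four continuous paths $\alpha_l(\tau)$, labeled by $l=(i,j)$. For each shift we define
\begin{equation}
Z[\alpha]=\mathbb{E}\Big[\chi\big(z(t)+\alpha_0\big)\,
\exp\Big(-\frac14\sum_l\int_0^t v\big(|z(\tau)+\alpha_l(\tau)|\big)\,d\tau\Big)\Big]\,.
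\end{equation}
We claim that any two shifts satisfy
\begin{equation}
Z[\alpha]\,Z[\beta]\le Z[0]\,\sqrt{Z[\alpha+\beta]\,Z[\alpha-\beta]}\,.
\label{eq:par}
\end{equation}

To see this, write the left-hand side as an average over two independent copies $z$ and $z'$ of the process. Put $s^\pm=(z\pm z')/2$ and $\sigma^\pm=(\alpha\pm\beta)/2$. The processes $s^+$ and $s^-$ are centered, jointly Gaussian and uncorrelated, and they have the same covariance. Hence they are independent and identically distributed. With $P_l^\pm=s^\pm+\sigma_l^\pm$ one has $z+\alpha_l=P_l^++P_l^-$ and $z'+\beta_l=P_l^+-P_l^-$, and likewise for the end points. Moreover,
\begin{align}
-v(|P^++P^-|)-v(|P^+-P^-|)&=2\int\cos(k\cdot P^+)\cos(k\cdot P^-)\,\nu(dk)\,,\nonumber\\
\chi(P^++P^-)\,\chi(P^+-P^-)&=\pi^{-3}\,e^{-2(P^+)^2}e^{-2(P^-)^2}\,.
\end{align}
Let $\omega=(l,\tau,k)$, and let $\int d\omega$ stand for $\frac12\sum_l\int_0^t d\tau\int\nu(dk)$. This is a finite positive measure, so the expansion of the exponential converges absolutely and uniformly. The independence of $s^+$ and $s^-$ then gives
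\begin{equation}
Z[\sigma^++\sigma^-]\,Z[\sigma^+-\sigma^-]=\sum_{n=0}^\infty\frac1{n!}\int d\omega_1\cdots d\omega_n\,F_n[\sigma^+]\,F_n[\sigma^-]\,,
\label{eq:scalar}
\end{equation}
where both factors are values of the same real functional,
\begin{equation}
F_n[\sigma]=\pi^{-3/2}\,\mathbb{E}\Big[e^{-2(s^+(t)+\sigma_0)^2}\prod_{m=1}^n
\cos\big(k_m\cdot[s^+(\tau_m)+\sigma_{l_m}(\tau_m)]\big)\Big]\,.
\end{equation}
The right-hand side of Eq.~(\ref{eq:scalar}) is a scalar product $\langle F[\sigma^+],F[\sigma^-]\rangle$. Taking two equal arguments in the same identity shows that $\|F[\sigma]\|^2=Z[2\sigma]\,Z[0]$. Since $2\sigma^\pm=\alpha\pm\beta$, the Cauchy--Schwarz inequality is Eq.~(\ref{eq:par}).

The third step generates the shifts from the motion inside the clusters. Let $W_1$ and $W_2$ be independent Brownian motions starting at the origin, with variances $\gamma_1$ and $\gamma_2$ per unit time. This is the only place where $\gamma_1,\gamma_2\ge0$ is needed. Choose
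\begin{equation}
\alpha_0=W_1(t)\,,\quad \alpha_{(i,j)}(\tau)=W_1(\tau)+\xi_i(\tau)\,,\qquad
\beta_0=W_2(t)\,,\quad \beta_{(i,j)}(\tau)=W_2(\tau)+\zeta_j(\tau)\,.
\end{equation}
Let $d\mu_D$ be the product of the law of $W_1$ and the Feynman--Kac measure of $h_D$. The latter is the Wiener measure for $x(\tau)$, with variance $1/\mu_{12}$ per unit time and initial density $\chi$, weighted by $\chi(x(t))\exp(-\int_0^t u_D\,d\tau)$. Define $d\mu_L$ in the same way from $W_2$ and $h_L$. Both measures are finite and positive. The variances of independent Brownian motions add, so the Feynman--Kac formula~\cite{Sim82} gives
\begin{equation}
{\cal Z}_0=Z[0]\,,\qquad {\cal Z}_D=\int Z[\alpha]\,d\mu_D\,,\qquad
{\cal Z}_L=\int Z[\beta]\,d\mu_L\,,\qquad
{\cal Z}_T=\iint Z[\alpha+\beta]\,d\mu_D\,d\mu_L\,.
\end{equation}
The measure $d\mu_L$ is invariant under $(W_2,y)\to(-W_2,-y)$, which changes $\beta$ into $-\beta$. Therefore $Z[\alpha-\beta]$ also integrates to ${\cal Z}_T$. In Eq.~(\ref{eq:par}) we now bound the geometric mean by the arithmetic mean and integrate. The result is Eq.~(\ref{eq:ZZ}).

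It remains to remove the restriction (\ref{eq:fourier}). Define $v_n$ by restricting the integral in Eq.~(\ref{eq:class}) to $1/n\le\lambda\le n$, and replacing $r^2-r_0^2$ by $n(e^{-r_0^2/n}-e^{-r^2/n})$. A Gaussian has a positive Fourier transform, so $v_n$ has the form (\ref{eq:fourier}) up to a constant. For each $r>0$, the value $v_n(r)$ lies between $v(r_0)$ and $v(r)$ and tends to $v(r)$. Each pair separation is a three-dimensional Brownian motion, and almost surely stays away from zero on $[0,t]$. The Feynman--Kac integrands thus converge almost surely. They are dominated by the integrands obtained on replacing every potential by $-C'(1+1/r)$, for a suitable constant $C'$. These are integrable because Coulomb pair potentials belong to the Kato class~\cite{Sim82}. By dominated convergence, Eq.~(\ref{eq:ZZ}) holds for $v$. This proves Eq.~(\ref{eq:energy}).

The fourth step returns to the full Hamiltonian. After normalization, the functions $e^{-tH_T}\Phi_T$ have energies that tend to $E_T$. They are invariant under rotations and parity. They are also even in $x$ when $m_1=m_2$, and even in $y$ when $m_3=m_4$. Multiplied by the color, spin and isospin vectors chosen above, they therefore obey the Pauli principle and have $J^P=S_D^+$. The spin-orbit and tensor forces have zero expectation in these states, because the total orbital angular momentum vanishes. So do the spin-spin forces between $D$ and $L$, because $L$ has spin zero. The variational principle gives $M(QQ'\bar q\bar q')\le m_D+m_L+E_T(1/m_D+1/m_L)$, whatever the coupling to the $6\bar6$ color vector. Finally, in Eq.~(\ref{eq:energy}) we take
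\begin{equation}
\gamma=\frac1{m_X}+\frac1{m_Y}\,,\qquad \gamma_1=\frac1{m_D}-\frac1{m_X}\,,\qquad \gamma_2=\frac1{m_L}-\frac1{m_Y}\,.
\end{equation}
Adding the six rest masses to both sides yields Eq.~(\ref{eq:main}) and completes the proof.

The inequality (\ref{eq:energy}) is sharp. For $v=\kappa r^2$ and equal masses inside each cluster, the coordinate $z$ separates in all four operators. The right-hand side then exceeds the left-hand side by
\begin{equation}
\tfrac32\sqrt{2\kappa}\,\Big[\sqrt{\gamma+\gamma_1}+\sqrt{\gamma+\gamma_2}-\sqrt{\gamma+\gamma_1+\gamma_2}-\sqrt{\gamma}\,\Big]\,,
\end{equation}
which has the sign of $\gamma_1\gamma_2$. There is equality if $m_X=m_D$ or $m_Y=m_L$, and neither mass condition can be dropped while the other is kept. The choice $X=Q$, $Y=q$ of Eq.~(\ref{eq:EQ}) violates both conditions, and we make no claim about its sign.

For a general potential, the error can be controlled as well. Let $\epsilon_D$ and $\epsilon_L$ be the lowest energies of $h_D$ and $h_L$. At a common value of $\gamma$, the corrections to the pointlike-diquark approximation are $\delta_D=E_D-E_0-\epsilon_D$, $\delta_L=E_L-E_0-\epsilon_L$ and $\delta_T=E_T-E_0-\epsilon_D-\epsilon_L$. They satisfy
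\begin{equation}
\max(\delta_D,\delta_L)\le\delta_T\le\delta_D+\delta_L\,.
\label{eq:two}
\end{equation}
The upper bound is Eq.~(\ref{eq:energy}) with $\gamma_1=\gamma_2=0$. The lower bound is elementary. At fixed $x$, the operator $H_T-h_D$ is the average of two translates of $H_L$, so $E_T\ge\epsilon_D+E_L$. In the same way, $E_T\ge\epsilon_L+E_D$. The upper bound therefore overestimates the $\bar33$ energy by at most $\delta_D$, the finite-size correction of the heavy diquark, however large the light one may be.

We now turn to the $bb\bar u\bar d$ system. As in Ref.~\cite{Vij13}, stability means that the mass difference $\Delta_E$ between the tetraquark and its lowest two-meson threshold, here $BB^*$, is negative. We assume $m_c\ge m_u+m_d$ and $m_b\ge 3m_c/2$, and take $Y=c$ and an auxiliary quark $X$ of mass $2m_b$. This quark can be eliminated without approximation. With
\begin{equation}
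\theta=\frac{m_c}{2(m_b-m_c)}\le1
\end{equation}
one has
\begin{equation}
\frac1{m_b}=\frac1{1+\theta}\,\frac1{2m_b}+\frac{\theta}{1+\theta}\,\frac1{m_c}\,,\qquad
\frac1{2m_b}+\frac1{m_c}=(1-\theta)\Big(\frac1{m_b}+\frac1{m_c}\Big)+\theta\,\frac2{m_b}\,.
\end{equation}
The energies $E_L(\gamma)$ and $E_0(\gamma)$ are concave, since they are infima of affine functions of $\gamma$. Labeling them by their quark content, we get
\begin{equation}
E(Xud)\le(1+\theta)\,E(bud)-\theta\,E(cud)\,,\qquad
E(X\bar c)\ge(1-\theta)\,E(b\bar c)+\theta\,E(b\bar b)\,.
\end{equation}
When these are inserted in Eq.~(\ref{eq:main}), the quark rest masses combine into hadron masses and leave
\begin{equation}
M(bb\bar u\bar d)\le{\cal M}(\Omega_{bbc})+(1+\theta)\,{\cal M}(\Lambda_b)-\theta\,{\cal M}(\Lambda_c)
-(1-\theta)\,{\cal M}(b\bar c)-\theta\,{\cal M}(b\bar b)\,.
\label{eq:Tbb}
\end{equation}
The only model parameter that remains explicit is $m_b/m_c$.

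Each ${\cal M}$ has to be related to the centroid $\overline M$ of the physical ground-state multiplet, with weights $2J+1$. The omitted spin forces average to zero at first order, so the variational principle gives ${\cal M}=\overline M+\eta$ with $\eta\ge0$. The shift $\eta$ starts at second order in those forces. For the three hadrons that enter Eq.~(\ref{eq:Tbb}) with a negative sign, it can be dropped rigorously. For the other two we keep $\eta_{\rm tot}=\eta(\Omega_{bbc})+(1+\theta)\,\eta(\Lambda_b)$. We do not bound this quantity. It vanishes if the omitted forces are treated to first order in these two baryons.

\begin{table}[t]
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Multiplet & Masses & Centroid & Source \\
\hline
$\Lambda_c$ & 2286.5 & 2286.5 & Experiment~\cite{PDG24} \\
$\Lambda_b$ & 5619.6 & 5619.6 & Experiment~\cite{PDG24} \\
$B_c,\ B_c^*$ & 6274.5,\ 6339.0 & 6322.9 & Experiment~\cite{PDG24,ATL26} \\
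$\eta_b,\ \Upsilon$ & 9398.7,\ 9460.4 & 9445.0 & Experiment~\cite{PDG24} \\
$\Omega_{bbc},\ \Omega^*_{bbc}$ & 11194(5)(12),\ 11211(6)(12) & 11205(13) & Lattice QCD~\cite{Mat18} \\
\hline
\end{tabular}
\caption{Input masses, in MeV. The $BB^*$ threshold lies at 10604 MeV~\protect\cite{PDG24}.}
\label{tab}
\end{center}
\end{table}

Any Hamiltonian of the form (\ref{eq:H})--(\ref{eq:class}) that reproduces the masses of Table~\ref{tab} therefore satisfies
\begin{equation}
M(bb\bar u\bar d)\le(10502+211\,\theta)\ {\rm MeV}+\eta_{\rm tot}\,,\qquad
\Delta_E\le(-102+211\,\theta)\ {\rm MeV}+\eta_{\rm tot}\,.
\end{equation}
For $m_b/m_c\ge2.7$ this gives
\begin{equation}
\Delta_E\le-40\ {\rm MeV}+\eta_{\rm tot}\,,
\end{equation}
with an input uncertainty of 13 MeV from the lattice mass. For comparison, the AL1 model used in Ref.~\cite{Ric18} has $m_b/m_c=2.85$. The independent lattice masses of Ref.~\cite{Bro14}, which have larger errors, would raise the bound by 12 MeV. The result can also be stated without lattice input: for $m_b/m_c\ge2.7$, a model that fits the measured masses binds the tetraquark whenever its own $\Omega_{bbc}$ centroid, increased by $\eta_{\rm tot}$, lies below 11245 MeV.

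This is a guaranteed minimum, not an estimate of the binding energy. The model of Ref.~\cite{Vij13} gives $\Delta_E=-217$ MeV, and Ref.~\cite{Eic17} estimates about $-120$ MeV. The gain is that the sign of $\Delta_E$ is fixed for a whole class of Hamiltonians, without solving a four-body problem and without specifying the force between the light quarks. If the central potential depends on flavor, Eq.~(\ref{eq:main}) still applies to $QQ\bar u\bar d$, with $X$ and $Y$ regarded as auxiliary particles that interact through the heavy-light potential. In the charm sector, the choice $X=b$, $Y=c$ gives a bound well above the $DD^*$ threshold, so it does not decide the stability of $cc\bar u\bar d$.

\section{Heavy baryon inequalities}

The proof does not require both clusters to be composite. Setting $\zeta_j=0$ and omitting $h_L$ replaces the light cluster by a single quark $q$. Equation~(\ref{eq:energy}) then becomes
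\begin{equation}
{\cal M}(QQ'Y)-{\cal M}(QQ'q)\ge{\cal M}(X\bar Y)-{\cal M}(X\bar q)\,,\qquad m_Y\ge m_q\,,\quad m_X\ge m_Q+m_{Q'}\,.
\label{eq:bar}
\end{equation}
Heavy diquark-antiquark symmetry makes the two sides equal for infinitely heavy $Q$, $Q'$ and $X$. Equation~(\ref{eq:bar}) fixes the sign of the symmetry breaking at finite masses. For $m_b\ge2m_c$ one may take $Q=Q'=c$, $X=b$ and $Y=s$, which gives
\begin{equation}
{\cal M}(\Omega_{cc})-{\cal M}(\Xi_{cc})\ge{\cal M}(B_s)-{\cal M}(B)\simeq90\ {\rm MeV}\,.
\end{equation}
In this section numerical values are centroids, that is, the shifts $\eta$ are neglected. The three potential-model calculations compiled in Table~3 of Ref.~\cite{Vij13} give 115, 96 and 128 MeV for the left-hand side. Now that the $\Omega_{cc}^+$ has been observed~\cite{LHC26}, a direct test needs only the masses of the spin-$3/2$ partners.

One may instead make the heavy cluster a single quark $Q$ and keep the light diquark composite. The result is
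\begin{equation}
{\cal M}(Xqq')-{\cal M}(Qqq')\ge{\cal M}(X\bar Y)-{\cal M}(Q\bar Y)\,,\qquad m_X\ge m_Q\,,\quad m_Y\ge m_q+m_{q'}\,.
\end{equation}
For $X=b$ and $Q=Y=c$ all the masses involved are measured. The $\Lambda_b-\Lambda_c$ difference is 3333 MeV and the difference of the $b\bar c$ and $c\bar c$ centroids is 3254 MeV, in agreement with the inequality.

\section{Summary}

We have proved an upper bound on the mass of a doubly heavy tetraquark in terms of two baryons and one meson. Its content is that the finite-size corrections of the two diquarks are subadditive. It is valid at finite quark masses and in the presence of color mixing, and the underlying inequality for the $\bar33$ channel is saturated by harmonic confinement. Compared with the Eichten--Quigg relation, it requires each reference quark to be at least as heavy as the pair it replaces.

With the known meson and baryon masses and one lattice input, the bound puts the $(0)1^+$ $bb\bar u\bar d$ state below threshold throughout the class of models considered, provided the second-order spin shifts of the $\Lambda_b$ and $\Omega_{bbc}$ do not exhaust the margin of about 40 MeV. The same argument yields inequalities for singly and doubly heavy baryons. The proof uses nonrelativistic kinematics and pairwise forces. Its extension to relativistic kinetic energies or to string potentials remains open.

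\end{document}
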